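\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp extrapolation for multilinear matrix weights]{Sharp extrapolation for multilinear Muckenhoupt classes of matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the extrapolation theorem of Li, Martell and Ombrosi for the multilinear Muckenhoupt classes $A_{\vec p,\vec r}$ to tuples of matrix weights. Infinite exponents and the quasi-Banach range are included, as are vector-valued and multiplier weak-type inequalities. We find the exact range of exponents that can be reached from a given one and, for every pair of exponents, the optimal power of the weight characteristic. This power is the familiar one for scalar weights and in the linear case, but in general it is strictly larger. As applications we obtain the sharp bound for the multilinear matrix-weighted maximal operator, which solves a problem of Kakaroumpas and Nieraeth, we improve their bound for multilinear Calder\'on-Zygmund operators, and we extend to matrix weights Cao's extrapolation theorem on Banach function spaces.
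\end{abstract}

\maketitle

\section{Introduction}

By Rubio de Francia's theorem \cite{RdF}, an inequality that holds on $L^p(w)$ for one exponent $p$ and all $w\in A_p$ also holds on $L^q(v)$ for all $1<q<\infty$ and all $v\in A_q$. The quantitative form of this principle \cite{DGPP,Duo} is one of the main sources of sharp weighted bounds.

For multilinear operators the natural weights are those in the classes $A_{\vec p}$ of \cite{LOPTT}, which constrain the $m$ weights jointly. Li, Martell and Ombrosi \cite{LMO} proved that extrapolation holds in these classes and in their limited range versions $A_{\vec p,\vec r}$. The earlier results \cite{GM,CM} dealt with products of linear classes. Infinite exponents were added in \cite{LMMOV} and by Nieraeth \cite{Nie}, who also made the theorem quantitative. Very recently Cao \cite{Cao} showed that one can extrapolate from these classes to Banach function spaces. All these results concern scalar weights. For matrix weights, linear extrapolation is due to Bownik and Cruz-Uribe \cite{BC}, with the same dependence on the characteristic as in the scalar case; see \cite{CS} for an off-diagonal version. Kakaroumpas and Nieraeth \cite{KN} introduced multilinear classes of matrix weights and showed that they govern the boundedness of multilinear Calder\'on-Zygmund operators. To our knowledge, no extrapolation theorem was available for these classes.

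One would hope that the scalar multilinear theorem holds for matrix weights with the same exponents and the same bounds. We show that the first half of this is true and the second is false, and we find the correct bound.

We begin with the notation. We work on $\re^n$, and cubes have sides parallel to the axes. For $g\ge0$ we write
\[
\av{g}_{t,Q}=\Big(\fint_Q g^t\Big)^{\frac1t}\quad(0<t<\infty),\qquad
\av{g}_{\infty,Q}=\|g\|_{L^\infty(Q)},\qquad
\av{g}_{0,Q}=\exp\fint_Q\log g,
\]
and we agree that $1/0=\infty$. Fix integers $m,d_1,\dots,d_m\ge1$ and exponents $\vec r\in(0,\infty)^m$ and $s\in(0,\infty]$. Given $\vec p\in(0,\infty]^m$, let $\frac1p=\sum_{i=1}^m\frac1{p_i}$ and
\[
\beta_0=\frac1p-\frac1s,\qquad \beta_i=\frac1{r_i}-\frac1{p_i},\quad 1\le i\le m .
\]
We call $\vec p$ \emph{admissible} if $\beta_0,\dots,\beta_m\ge0$. The same numbers formed with $\vec q$ are always denoted by $\alpha_0,\dots,\alpha_m$. Notice that
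\begin{equation}\label{eq:sum}
\sum_{i=0}^m\alpha_i=\sum_{i=0}^m\beta_i=\sum_{i=1}^m\frac1{r_i}-\frac1s .
\end{equation}

Let $\vec W=(W_1,\dots,W_m)$ be a tuple of matrix weights, that is, $W_i$ is a measurable function whose values are positive definite $d_i\times d_i$ matrices. The weight $\bW=W_1\otimes\dots\otimes W_m$ acts on $\co^{d_1}\otimes\dots\otimes\co^{d_m}$, which carries its Euclidean norm. For admissible $\vec p$ we say that $\vec W\in A_{\vec p,(\vec r,s)}$ if
\[
[\vec W]_{\vec p}:=\sup_Q\Big\langle x\mapsto\prod_{i=1}^m\big\langle\|W_i(x)W_i(\cdot)^{-1}\|\big\rangle_{1/\beta_i,Q}\Big\rangle_{1/\beta_0,Q}<\infty .
\]
If all $d_i=1$, $W_i=w_i^{1/p_i}$ and $s=r_{m+1}'$, this is exactly the constant $[\vec w]_{A_{\vec p,\vec r}}$ of \cite{LMO}. If $\vec r=(1,\dots,1)$ and $s=\infty$, we denote the class by $A_{\vec p}$, and $[\vec W]_{\vec p}$ is comparable to the characteristic used in \cite{KN}.

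For admissible $\vec p$ and $\vec q$ we write
\[
\vec p\to\vec q\qquad\text{if $\alpha_i>0$ for every $0\le i\le m$ such that $\beta_i>0$.}
\]
This is the case, in particular, if $q<s$ and $q_i>r_i$ for all $i$. When $\vec p\to\vec q$ we set $\gamma_i=\max\{1,\beta_i/\alpha_i\}$, with $\gamma_i=1$ if $\alpha_i=0$, and
\begin{equation}\label{eq:Gamma}
\Gamma=\Gamma(\vec p,\vec q)=\max\Big(\{\gamma_0,\dots,\gamma_m\}\cup\{\gamma_0+\gamma_i-1:\ 1\le i\le m,\ d_i\ge2\}\Big).
\end{equation}

In what follows $\mathcal F$ is a family of tuples $(f,f_1,\dots,f_m)$ of measurable functions, where $f_i$ takes values in $\co^{d_i}$ and $f$ in $\co^{d_1}\otimes\dots\otimes\co^{d_m}$. Inequalities are assumed, or asserted, when the norms on their right-hand sides are finite. Unless otherwise stated, constants depend only on $n$, $m$, the $d_i$ and the exponents. We can now state the main theorem.

\begin{Theorem}\label{thm:main}
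Let $\vec p$ be admissible and let $\phi\ge0$ be non-decreasing. Suppose that for all $\vec W\in A_{\vec p,(\vec r,s)}$ and all $(f,f_1,\dots,f_m)\in\mathcal F$,
\begin{equation}\label{eq:H}
\|\bW f\|_{L^p}\le\phi([\vec W]_{\vec p})\prod_{i=1}^m\|W_if_i\|_{L^{p_i}} .
\end{equation}
If $\vec p\to\vec q$, then for all $\vec V\in A_{\vec q,(\vec r,s)}$ and all $(f,f_1,\dots,f_m)\in\mathcal F$,
\begin{equation}\label{eq:C}
\|\bV f\|_{L^q}\le C\,\phi\big(C[\vec V]_{\vec q}^{\Gamma}\big)\prod_{i=1}^m\|V_if_i\|_{L^{q_i}} .
\end{equation}
If \eqref{eq:H} is only assumed with $L^{p,\infty}$ on the left, then \eqref{eq:C} holds with $L^{q,\infty}$ on the left.

Furthermore, if \eqref{eq:H} holds and $\vec p\to\vec t\to\vec q$, then for all $\{(f^k,f_1^k,\dots,f_m^k)\}_k\subset\mathcal F$,
\begin{equation}\label{eq:vv}
\big\|(\bV f^k)_k\big\|_{L^q(\ell^t)}\le C\,\phi\Big(C[\vec V]_{\vec q}^{\Gamma(\vec p,\vec t)\Gamma(\vec t,\vec q)}\Big)\prod_{i=1}^m\big\|(V_if_i^k)_k\big\|_{L^{q_i}(\ell^{t_i})} .
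\end{equation}
\end{Theorem}

Neither the range nor the power $\Gamma$ in \eqref{eq:C} can be improved, whatever the exponents and the dimensions.

\begin{Theorem}\label{thm:sharp}
Let $\vec p\ne\vec q$ be admissible. There is a family $\mathcal F$ of tuples of bounded, compactly supported functions which satisfies \eqref{eq:H} with $\phi(t)=t$ and has the following properties.
\begin{itemize}
\item[(i)] If $\vec p\to\vec q$ fails, then no inequality $\|f\|_{L^q}\le C\prod_i\|f_i\|_{L^{q_i}}$ holds on $\mathcal F$.
\item[(ii)] If $\vec p\to\vec q$, then for every $\lambda\ge2$ there are $\vec V$ with $[\vec V]_{\vec q}\le C\lambda$ and a tuple in $\mathcal F$ such that
\[
\infty>\|\bV f\|_{L^q}\ge C^{-1}\lambda^\Gamma\prod_{i=1}^m\|V_if_i\|_{L^{q_i}}>0 .
\]
\end{itemize}
\end{Theorem}

The choice $\vec r=(1,\dots,1)$, $s=\infty$ in Theorem \ref{thm:main} gives extrapolation for the classes $A_{\vec p}$ of \cite{KN}.

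\begin{Corollary}
If \eqref{eq:H} holds for one $\vec p\in[1,\infty]^m$ and all $\vec W\in A_{\vec p}$, then \eqref{eq:C} holds for all $\vec q\in(1,\infty]^m$ with $q<\infty$ and all $\vec V\in A_{\vec q}$. Here $\Gamma$ is given by \eqref{eq:Gamma} with $\gamma_0=\max\{1,q/p\}$ and $\gamma_i=\max\{1,q_i'/p_i'\}$.
\end{Corollary}

\begin{Remark}
When all $d_i=1$, Theorem \ref{thm:main} contains the main theorem of \cite{LMO}, and $\Gamma=\max_i\gamma_i$ is the power found in \cite{Nie}. When $m=1$, \eqref{eq:sum} forces $\gamma_0=1$ or $\gamma_1=1$. So again $\Gamma=\max_i\gamma_i$, and we obtain the theorem of \cite{BC} together with its limited range version. The additional term in \eqref{eq:Gamma} thus needs both multilinearity and matrices. For instance, let $m=2$, $d_1\ge2$, $\vec r=(1,1)$, $s=\infty$, $\vec p=(\infty,1)$ and $\vec q=(q,\infty)$. Then $\Gamma=q+q'-1$, whereas the scalar power is $\max\{q,q'\}$. In our normalization $q+q'-1$ is the exponent of the matrix $A_q$ theorem \cite{NPTV,CIM}, which is sharp for the Hilbert transform by \cite{DPTV,JQWX}.
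\end{Remark}

\begin{Remark}
In the weak-type statement the weight acts as a multiplier and not as a measure. Whether such inequalities can be extrapolated was asked, for $m=1$, in \cite{CU}.
\end{Remark}

\begin{Remark}
Theorem \ref{thm:sharp} shows that $\Gamma$ cannot be lowered in \eqref{eq:C}, already for linear $\phi$. We do not determine the best conclusion for each individual $\phi$, and we make no claim of optimality for the weak-type and vector-valued bounds.
\end{Remark}

Let us describe the proof. The scalar arguments in \cite{LMO,Nie} rely on the fact that the characteristic is a product of $m+1$ separate averages, which is no longer true for matrices. As in \cite{BC}, our new weights are scalar multiples of the given ones. We take $W_i=R^{1/p_i-1/q_i}V_i$, with a single integrable function $R$ for all $i$. Some of these powers of $R$ are positive and some negative. We first treat the two groups as if they involved different functions $R$ and $R'$. A stopping time argument produces an admissible $R'$ from any $R$, and since the problem is convex in $(\log R,\log R')$, an averaging argument yields $R=R'$. This replaces the Rubio de Francia series. Stopping times and convexity are also among the ingredients of \cite{Cao}. The power $\Gamma$ comes from a Carleson embedding that keeps track of the $A_\infty$ behavior of each weight cube by cube.

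Section \ref{sec:app} lists the applications and Section \ref{sec:aux} contains the lemmas. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Sections \ref{sec:main} and \ref{sec:sharp}, and the applications in Section \ref{sec:proofapp}.

\section{Applications}\label{sec:app}

From now on, given $\vec V$, we write $K_i(x,y)=\|V_i(x)V_i(y)^{-1}\|$. For $\tau\in[0,\infty)^{m+1}$ and positive measurable functions $G=(G_0,\dots,G_m)$ we set
\[
\Phi^\tau_Q(G)=\Big\langle x\mapsto G_0(x)\prod_{i=1}^m\av{K_i(x,\cdot)G_i}_{1/\tau_i,Q}\Big\rangle_{1/\tau_0,Q}.
\]
A subfamily $\mathcal S$ of a dyadic grid is $\eta$-\emph{sparse} if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge\eta|Q|$. If $\eta$ is not mentioned, it equals $\frac12$.

\subsection{The multilinear maximal operator}
For scalar functions $g_i\ge0$ consider the multilinear Christ-Goldberg operator
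\[
\mathcal M_{\vec V}(g_1,\dots,g_m)(x)=\sup_{Q\ni x}\prod_{i=1}^m\fint_QK_i(x,y)g_i(y)\,dy .
\]
It dominates pointwise the weighted norm of the tensor product convex body maximal operator of \cite{KN}. For the latter, \cite[Theorem B]{KN} gives the power $1+\sum_i(q_i'-1)$ of the characteristic, and the authors ask whether this can be improved.

\begin{Corollary}\label{cor:max}
If $\vec q\in(1,\infty]^m$ and $\vec V\in A_{\vec q}$, then
\[
\|\mathcal M_{\vec V}(g_1,\dots,g_m)\|_{L^q}\lesssim[\vec V]_{\vec q}^{\max\{q_1',\dots,q_m'\}}\prod_{i=1}^m\|g_i\|_{L^{q_i}} .
\]
\end{Corollary}

This power is best possible, since it is sharp for scalar weights \cite{LMS,Nie}.

\subsection{Sparse operators and Calder\'on-Zygmund operators}
Let $\mathcal A_{\mathcal S,\vec V}$ be defined like $\mathcal M_{\vec V}$, with the supremum replaced by the sum over the cubes $Q\in\mathcal S$ that contain $x$.

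\begin{Corollary}\label{cor:sparse}
Let $\vec q\in(1,\infty]^m$ with $q<\infty$, let $\vec V\in A_{\vec q}$, and let $\mathcal S$ be $\eta$-sparse. Then
\[
\|\mathcal A_{\mathcal S,\vec V}(g_1,\dots,g_m)\|_{L^q}\lesssim_\eta[\vec V]_{\vec q}^{\Gamma}\prod_{i=1}^m\|g_i\|_{L^{q_i}},
\]
where $\Gamma$ is the largest of the numbers $q,q_1',\dots,q_m'$ and of the numbers $q+q_i'-1$ with $d_i\ge2$.
\end{Corollary}

Let $T$ be an $m$-linear Calder\'on-Zygmund operator with a Dini kernel, extended to vector functions by tensor products. By the convex body domination of \cite[Theorem C]{KN} and the usual passage to dyadic grids, $|\bV T(f_1,\dots,f_m)|$ is controlled on any given cube by a bounded number of functions $\mathcal A_{\mathcal S,\vec V}(|V_1f_1|,\dots,|V_mf_m|)$. Hence $T$ obeys the same bound. The power obtained in \cite{KN} is $\max\{1,q\}+\sum_i(q_i'-1)$, while $\Gamma\le\max\{1,q\}+\max_i(q_i'-1)$.

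\subsection{Function spaces}
By a \emph{function space} $X$ we mean a positive power of a Banach function space: $\|g\|_X=\||g|^{1/\varrho}\|_Y^{\varrho}$, where $\varrho>0$ and $Y$ has the Fatou property. As usual, both $Y$ and its associate space $Y'$ contain strictly positive functions. We write $X_0\cdots X_m=L^t$ if $\|\prod_ig_i\|_{L^t}\le\prod_i\|g_i\|_{X_i}$ for all $g_i\in X_i$, and every $g\in L^t$ satisfies $|g|\le\prod_ig_i$ for some $g_i\ge0$ with $\prod_i\|g_i\|_{X_i}\le2\|g\|_{L^t}$.

\begin{Theorem}\label{thm:X}
Assume \eqref{eq:H}. Let $0<t<\infty$ with $t\le p$, and put $\tau=(\frac1t-\frac1s,\frac1{r_1},\dots,\frac1{r_m})$. Let $X_0\cdots X_m=L^t$, and let $\vec V$ be matrix weights such that
\begin{equation}\label{eq:X}
\Big(\sum_{Q\in\mathcal S}|Q|\,\Phi_Q^\tau(G)^t\Big)^{\frac1t}\le N\prod_{i=0}^m\|G_i\|_{X_i}
\end{equation}
for all sparse $\mathcal S$ and all positive $G_i\in X_i$. Then for all $(f,f_1,\dots,f_m)\in\mathcal F$ and $g_0\in X_0$,
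\[
\|g_0\bV f\|_{L^t}\le C\phi(CN)\,\|g_0\|_{X_0}\prod_{i=1}^m\big\||V_if_i|\big\|_{X_i}.
\]
The constant $C$ may also depend on the powers $\varrho_i$ of the spaces $X_i$.
\end{Theorem}

Suppose that $X_1,\dots,X_m$ are Banach function spaces and $r_i\ge1$. Put $X=X_1\cdots X_m$, $Y=X^{1/m}$, $X_0=(Y')^m$ and $t=1/m$. Then $X_0\cdots X_m=L^t$ by Lozanovskii's factorization $Y\cdot Y'=L^1$ \cite{Loz}, and the supremum over $g_0$ gives an estimate for $\||\bV f|\|_X$. If moreover all $d_i=1$ and $V_i=1$, then \eqref{eq:X} follows from the boundedness of the maximal operator assumed in \cite{Cao}, and we recover the main theorem of that paper.

\section{Auxiliary results}\label{sec:aux}

The quantity $\Phi^\tau_Q(G)$ is increasing and homogeneous of degree one in each $G_i$. We shall also use the following properties.
\begin{itemize}
\item[(P1)] If $Q\subset P$, then $\Phi_Q^\tau(G)\le(|P|/|Q|)^{\tau_0+\dots+\tau_m}\Phi_P^\tau(G)$.
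\item[(P2)] The set of $(\log G_0,\dots,\log G_m)$ with $\Phi_Q^\tau(G)\le N$ is convex, by H\"older's inequality, and closed under a.e.\ convergence to finite limits, by Fatou's lemma.
\item[(P3)] If $G_0\cdots G_m=1$, then $\sup_Q\Phi_Q^\beta(G)=[(V_1/G_1,\dots,V_m/G_m)]_{\vec p}$.
\end{itemize}
For (P3), notice that the kernel associated with $V_i/G_i$ is $K_i(x,y)G_i(y)/G_i(x)$.

The first lemma separates the variables by means of reducing matrices, a standard device \cite{Vol,Gol,FR,KN}.

\begin{Lemma}\label{lem:red}
Suppose that $\Phi_Q^\tau(G)<\infty$. There are positive definite matrices $B_1,\dots,B_m$ with $|B_iu|\approx\av{|V_i^{-1}u|G_i}_{1/\tau_i,Q}$ for all $u\in\co^{d_i}$. The functions
\[
\omega_0=\prod_{i=1}^m\|V_iB_i\|=\|\bV(B_1\otimes\dots\otimes B_m)\|,\qquad \omega_i=\|V_i^{-1}B_i^{-1}\|,\quad1\le i\le m,
\]
satisfy
\begin{equation}\label{eq:sep}
\prod_{i=1}^mK_i(x,y_i)\le\omega_0(x)\prod_{i=1}^m\omega_i(y_i),
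\end{equation}
as well as $\av{\omega_0G_0}_{1/\tau_0,Q}\approx\Phi^\tau_Q(G)$ and $\av{\omega_iG_i}_{1/\tau_i,Q}\approx1$ for $1\le i\le m$.
\end{Lemma}

\begin{proof}
For some $x$ all the inner averages in $\Phi_Q^\tau(G)$ are finite. Hence $\rho(u)=\av{|V_i^{-1}u|G_i}_{1/\tau_i,Q}$ is a finite, continuous quasi-norm on $\co^{d_i}$. Choose $u_1,\dots,u_{d_i}$ in its unit ball so that $|\det(u_1,\dots,u_{d_i})|$ is maximal. If $u=\sum_lc_lu_l$, Cramer's rule and the quasi-triangle inequality give $\max_l|c_l|\le\rho(u)\lesssim\max_l|c_l|$. This yields $B_i$.

Working column by column we get $\av{\|V_i^{-1}M\|G_i}_{1/\tau_i,Q}\approx\|B_iM\|$ for every matrix $M$. Recall that $\|AB\|=\|BA\|$ for self-adjoint $A$ and $B$. The choices $M=V_i(x)$ and $M=B_i^{-1}$ then give the two equivalences. Finally, $K_i(x,y)\le\|V_i(x)B_i\|\,\|B_i^{-1}V_i(y)^{-1}\|$, which gives \eqref{eq:sep}.
\end{proof}

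In the next two lemmas $\vec V\in A_{\vec q,(\vec r,s)}$, and $B_{i,Q}$, $\omega_{i,Q}$ are given by Lemma \ref{lem:red} with $\tau=\alpha$ and $G=(1,\dots,1)$. Thus
\begin{equation}\label{eq:omega}
\av{\omega_{0,Q}}_{1/\alpha_0,Q}\lesssim[\vec V]_{\vec q},\qquad\av{\omega_{i,Q}}_{1/\alpha_i,Q}\approx1,\quad1\le i\le m.
\end{equation}
Put $U_0=\bV$ and $U_i=V_i^{-1}$ for $i\ge1$. Then each $\omega_{i,Q}$ has the form $\|U_iM\|$ for a constant matrix $M$, and $\|U_i\|\in L^{1/\alpha_i}_{\rm loc}$. Since $\|V_i\|\le\|U_0\|\prod_{1\le l\le m,\,l\ne i}\|U_l\|$, all the logarithms that appear below are locally integrable. We define the local $A_\infty$ constants
\[
a_{i,Q}=\sup_{u\ne0}\frac{\av{|U_iu|}_{1/\alpha_i,Q}}{\av{|U_iu|}_{0,Q}}\ge1,\qquad0\le i\le m.
\]

\begin{Lemma}\label{lem:a}
For every cube $Q$,
\[
\prod_{i=1}^ma_{i,Q}\lesssim[\vec V]_{\vec q}\qquad\text{and}\qquad a_{0,Q}\prod_{1\le i\le m:\ d_i=1}a_{i,Q}\lesssim[\vec V]_{\vec q}.
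\]
Consequently, for any $\gamma_0,\dots,\gamma_m\ge1$ and $\Gamma$ as in \eqref{eq:Gamma}, we have $\prod_{i=0}^ma_{i,Q}^{\gamma_i-1}\lesssim[\vec V]_{\vec q}^{\Gamma-1}$.
\end{Lemma}

\begin{proof}
We omit the subscript $Q$. For $i\ge1$ and a.e.\ $x$,
\[
\av{|U_iu|}_{1/\alpha_i}\approx|B_iu|\le\|B_iV_i(x)\|\,|U_i(x)u| .
\]
Taking geometric means in $x$ gives $a_i\lesssim\av{\|V_iB_i\|}_0$. Therefore $\prod_{i\ge1}a_i\lesssim\av{\omega_0}_0\lesssim[\vec V]_{\vec q}$, by Jensen's inequality and \eqref{eq:omega}.

Next, \eqref{eq:sep} implies $|\bV(x)u|\le\omega_0(x)\,|\bV(y)u|\prod_{i\ge1}\omega_i(y)$. Take the $L^{1/\alpha_0}$ average in $x$ and the geometric mean in $y$ to get $a_0\lesssim[\vec V]_{\vec q}\prod_{i\ge1}\av{\omega_i}_0$. Each factor $\av{\omega_i}_0$ is $\lesssim1$. If $d_i=1$, it equals $\av{\omega_i}_{1/\alpha_i}/a_i\approx1/a_i$. This proves the second estimate.

Finally, let $P=\prod_{d_i=1}a_i$. Both $a_0$ and $\prod_{d_i\ge2}a_i$ lie between $1$ and $C[\vec V]_{\vec q}/P$. By \eqref{eq:Gamma}, $\prod_{i=0}^ma_i^{\gamma_i-1}\le P^{\Gamma-1}(C[\vec V]_{\vec q}/P)^{\Gamma-1}$.
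\end{proof}

The following embedding is the source of the power $\Gamma$. The use of geometric means to verify a Carleson condition comes from \cite{HP}. It matters that the Carleson coefficients are scalar, since the general convex body Carleson embedding is false \cite{NPST}. A related embedding, with weights that vary from cube to cube, appears in \cite{BBDPW}.

\begin{Lemma}\label{lem:carleson}
Let $\tau_i\ge\alpha_i$ for $0\le i\le m$, with $\tau_i=0$ whenever $\alpha_i=0$, and suppose that $\delta:=\sum_i(\tau_i-\alpha_i)>0$. Define $\Gamma$ by \eqref{eq:Gamma} with $\gamma_i=\tau_i/\alpha_i$, where $0/0=1$. Then for every $\eta$-sparse $\mathcal S$ and every positive $R\in L^1$,
\[
\sum_{Q\in\mathcal S}|Q|\,\Phi^\tau_Q\big(R^{\tau_0-\alpha_0},\dots,R^{\tau_m-\alpha_m}\big)^{1/\delta}\lesssim_\eta[\vec V]_{\vec q}^{\Gamma/\delta}\|R\|_{L^1}.
\]
\end{Lemma}

\begin{proof}
We may assume that $\mathcal S$ is finite. Fix $i$ with $\tau_i>\alpha_i$, so that $\alpha_i>0$. For $Q\in\mathcal S$ set
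\[
\theta_Q=a_{i,Q}^{-1/\alpha_i},\qquad Z_Q=\sum_{P\in\mathcal S,\ P\subseteq Q}\theta_P\chi_P .
\]
Let $u\ne0$ and $\sigma=|U_iu|^{1/\alpha_i}$. By the definition of $a_{i,P}$ we have $\theta_P\av\sigma_{1,P}\le\av\sigma_{0,P}\le\av\sigma_{1/2,P}$. The dyadic maximal operator $M$ has norm at most $2$ on $L^2$, so
\[
\sum_{P\in\mathcal S,\ P\subseteq Q}\theta_P\int_P\sigma\le\frac1\eta\int M(\sigma^{1/2}\chi_Q)^2\le\frac4\eta\int_Q\sigma .
\]
The cubes containing a given point form a chain, and telescoping along it gives $Z_Q^k\le k\sum_{P\subseteq Q}\theta_P\chi_PZ_P^{k-1}$. By induction, $\int_QZ_Q^k\sigma\le k!\,(4/\eta)^k\int_Q\sigma$. Hence $\int_Qe^{\eta Z_Q/8}\sigma\le2\int_Q\sigma$. This holds for every $u$. Writing $\omega_{i,Q}=\|U_iM_Q\|$ and letting $u$ run over the columns of $M_Q$, we obtain
\[
\av{\omega_{i,Q}\,e^{\alpha_i\eta Z_Q/8}}_{1/\alpha_i,Q}\lesssim\av{\omega_{i,Q}}_{1/\alpha_i,Q}.
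\]
Let $c=\alpha_i\eta/(8(\tau_i-\alpha_i))$ and $\mu_{i,Q}=\theta_Q\fint_QRe^{-cZ_Q}$. Since $\theta_Q^{\alpha_i-\tau_i}=a_{i,Q}^{\gamma_i-1}$, H\"older's inequality gives
\begin{equation}\label{eq:up}
\av{\omega_{i,Q}R^{\tau_i-\alpha_i}}_{1/\tau_i,Q}\lesssim\av{\omega_{i,Q}}_{1/\alpha_i,Q}\;a_{i,Q}^{\gamma_i-1}\mu_{i,Q}^{\tau_i-\alpha_i}.
\end{equation}
For fixed $x$, the intervals $(Z_Q(x)-\theta_Q,Z_Q(x)]$ with $x\in Q\in\mathcal S$ are disjoint subsets of $(0,\infty)$. Therefore $\sum_Q\theta_Q\chi_Qe^{-cZ_Q}\le\int_0^\infty e^{-cz}\,dz$, and
\begin{equation}\label{eq:mu}
\sum_{Q\in\mathcal S}|Q|\,\mu_{i,Q}\le c^{-1}\|R\|_{L^1}.
\end{equation}

We now combine \eqref{eq:sep}, \eqref{eq:omega}, \eqref{eq:up} and Lemma \ref{lem:a}:
\begin{align*}
\Phi^\tau_Q\big((R^{\tau_i-\alpha_i})_i\big)
&\le\prod_{i=0}^m\av{\omega_{i,Q}R^{\tau_i-\alpha_i}}_{1/\tau_i,Q}\\
&\lesssim[\vec V]_{\vec q}^\Gamma\prod_{\tau_i>\alpha_i}\mu_{i,Q}^{\tau_i-\alpha_i}
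\le[\vec V]_{\vec q}^\Gamma\Big(\sum_{\tau_i>\alpha_i}\mu_{i,Q}\Big)^\delta .
\end{align*}
The lemma follows from \eqref{eq:mu}.
\end{proof}

The next lemma turns a bound for sparse sums into a uniform bound over cubes. Here $\vec V$ is an arbitrary tuple of matrix weights.

\begin{Lemma}\label{lem:stop}
Let $\tau_i\ge\beta_i\ge0$ for $0\le i\le m$, with $\delta:=\sum_i(\tau_i-\beta_i)>0$. Suppose that
\[
\sum_{Q\in\mathcal S}|Q|\,\Phi_Q^\tau(G)^{1/\delta}\le N^{1/\delta}
\]
for every sparse $\mathcal S$. Then for each $k\ge1$ there is $H\ge0$, positive a.e.\ on $[-k,k]^n$, with $\|H\|_{L^1}\le1$ and
\[
\Phi^\beta_Q\big(G_0H^{\beta_0-\tau_0},\dots,G_mH^{\beta_m-\tau_m}\big)\le CN\qquad\text{for all cubes }Q\subset[-k,k]^n .
\]
The constant $C$ does not depend on $k$.
\end{Lemma}

\begin{proof}
A single cube is a sparse family, so $\nu_S:=\Phi_S^\tau(G)^{1/\delta}$ is finite for every dyadic cube $S$. Let $\omega_{i,S}$ now denote the functions given by Lemma \ref{lem:red} for $\tau$, $G$ and $S$. Set
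\[
b_{i,S}=\av{\omega_{i,S}G_i}_{1/\tau_i,S},\qquad F_{i,S}=\omega_{i,S}G_i/b_{i,S}.
\]
Then $\prod_{i=0}^mb_{i,S}\approx\nu_S^\delta$.

Fix a cube $Q_0$ in a dyadic grid. The stopping children of a dyadic cube $S$ are the maximal dyadic $Q\subset S$ such that $\fint_QF_{i,S}^{1/\tau_i}>2m+2$ for some $i$ with $\tau_i>0$. Their total measure is at most $|S|/2$. Starting from $Q_0$ and iterating, we obtain a sparse family $\mathcal S(Q_0)$. Put
\[
H_{Q_0}=\sum_{S\in\mathcal S(Q_0)}\nu_S\,\chi_S\sum_{i:\ \tau_i>0}F_{i,S}^{1/\tau_i},
\qquad\text{so that}\qquad
\|H_{Q_0}\|_{L^1}\le(m+1)\sum_{S\in\mathcal S(Q_0)}|S|\,\nu_S .
\]
Let $\widetilde H\ge H_{Q_0}$. Given a dyadic $Q\subset Q_0$, let $S$ be the smallest cube of $\mathcal S(Q_0)$ that contains $Q$. If $\tau_i>0$, then $\widetilde H\ge\nu_SF_{i,S}^{1/\tau_i}$ on $S$, and hence
\[
F_{i,S}\widetilde H^{\beta_i-\tau_i}\le\nu_S^{\beta_i-\tau_i}F_{i,S}^{\beta_i/\tau_i}\quad\text{on }S.
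\]
As $Q$ does not satisfy the stopping condition for $S$, it follows that
\[
\av{F_{i,S}\widetilde H^{\beta_i-\tau_i}}_{1/\beta_i,Q}\le(2m+2)^{\beta_i}\nu_S^{\beta_i-\tau_i}.
\]
This is also true if $\tau_i=0$, because then $\beta_i=0$ and $F_{i,S}\le1$ on $S$. Using \eqref{eq:sep} for the functions $\omega_{i,S}$, we conclude that
\begin{equation}\label{eq:dyadic}
\Phi_Q^\beta\big((G_i\widetilde H^{\beta_i-\tau_i})_i\big)\lesssim\nu_S^{-\delta}\prod_{i=0}^mb_{i,S}\approx1 .
\end{equation}

Every cube $Q$ is contained in a cube $P$ from one of the $3^n$ standard shifted dyadic grids, with $|P|\le6^n|Q|$. In each grid, the cubes $P$ that arise from $Q\subset[-k,k]^n$ lie in finitely many disjoint cubes $Q_0$, and the union of the corresponding families $\mathcal S(Q_0)$ is sparse. Let $\widetilde H$ be the sum of all these $H_{Q_0}$ over all the grids. Then $\|\widetilde H\|_{L^1}\le C_0N^{1/\delta}$ with $C_0=3^n(m+1)$. By (P1), the bound \eqref{eq:dyadic} holds for all $Q\subset[-k,k]^n$. By homogeneity, $H=\widetilde H/(C_0N^{1/\delta})$ has the required properties.
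\end{proof}

The last lemma is an elementary case of the Kakutani fixed point theorem. Its proof is the averaging argument of Markov and Kakutani.

\begin{Lemma}\label{lem:fix}
Let $\mathcal K$ be a non-empty bounded subset of a Hilbert space, and let $\mathcal C_1\supset\mathcal C_2\supset\cdots$ be closed convex sets contained in $\mathcal K\times\mathcal K$. Suppose that for every $k$ and every $u\in\mathcal K$ there is $u'$ with $(u,u')\in\mathcal C_k$. Then there is $u$ with $(u,u)\in\bigcap_k\mathcal C_k$.
\end{Lemma}

\begin{proof}
Choose a sequence with $(u_k,u_{k+1})\in\mathcal C_k$ for all $k$, and let $v_N=\frac1N\sum_{k=N}^{2N-1}u_k$. By convexity, $\big(v_N,\,v_N+\frac1N(u_{2N}-u_N)\big)\in\mathcal C_N$. A subsequence of these pairs converges weakly to a pair of the form $(u,u)$, and each $\mathcal C_k$ is weakly closed.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

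Fix $\vec p\to\vec q$ and $\vec V\in A_{\vec q,(\vec r,s)}$. For a positive function $R$ we write
\[
\vec W_R=\big(R^{\frac1{p_1}-\frac1{q_1}}V_1,\dots,R^{\frac1{p_m}-\frac1{q_m}}V_m\big).
\]
The tensor product of these weights is $R^{\frac1p-\frac1q}\bV$.

\subsection{Step 1: Construction of the weights}

\begin{Proposition}\label{prop:R}
For every positive $h\in L^1$ there is $R\ge h$ such that $\|R\|_{L^1}\le2\|h\|_{L^1}$ and $[\vec W_R]_{\vec p}\le C[\vec V]_{\vec q}^\Gamma$.
\end{Proposition}

\begin{proof}
If $\vec p=\vec q$, take $R=h$. Otherwise let $\tau_i=\max\{\alpha_i,\beta_i\}$. By \eqref{eq:sum},
\[
\delta:=\sum_i(\tau_i-\alpha_i)=\sum_i(\tau_i-\beta_i)>0 .
\]
Since $\vec p\to\vec q$, Lemma \ref{lem:carleson} applies to $\tau$, and its exponent $\Gamma$ is $\Gamma(\vec p,\vec q)$. Multiplying $R$ by a constant does not change $[\vec W_R]_{\vec p}$, so we may assume that $\|h\|_{L^1}=1$.

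Let $\mathcal K$ be the set of measurable $u\ge0$ with $\int he^u\le2$. Since $u^2\le2e^u$, this is a bounded subset of $L^2(h\,dx)$. It is convex, and it is closed by Fatou's lemma. Let $\mathcal C_k$ be the set of $(u,u')\in\mathcal K\times\mathcal K$ for which $R=he^u$ and $R'=he^{u'}$ satisfy
\begin{equation}\label{eq:Ck}
\Phi_Q^\beta\big((R^{\tau_i-\alpha_i}(R')^{\beta_i-\tau_i})_i\big)\le C_1[\vec V]_{\vec q}^\Gamma\qquad\text{for all cubes }Q\subset[-k,k]^n .
\end{equation}
By (P2), these sets are convex and closed.

Given $u\in\mathcal K$, Lemma \ref{lem:carleson} shows that $G_i=R^{\tau_i-\alpha_i}$ satisfies the hypothesis of Lemma \ref{lem:stop} with $N=C[\vec V]_{\vec q}^\Gamma$. Let $H$ be the function given by that lemma, and put $R'=h+H$. Then $u'=\log(R'/h)\in\mathcal K$. Since $R'\ge H$ and $\beta_i-\tau_i\le0$, \eqref{eq:Ck} holds with a constant $C_1$ independent of $k$ and $u$.

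By Lemma \ref{lem:fix} there is $u\in\mathcal K$ for which \eqref{eq:Ck} holds with $R'=R$ for every $k$. In other words, $\sup_Q\Phi^\beta_Q((R^{\beta_i-\alpha_i})_i)\le C_1[\vec V]_{\vec q}^\Gamma$. By \eqref{eq:sum} the product of the functions $R^{\beta_i-\alpha_i}$ is $1$. Also $\alpha_i-\beta_i=\frac1{p_i}-\frac1{q_i}$ for $i\ge1$. So (P3) completes the proof.
\end{proof}

\subsection{Step 2: Strong and weak-type inequalities}
If $q=\infty$, then $s=\infty$ and $\alpha_0=0$. Hence $\beta_0=0$ and $\vec p=\vec q$, and there is nothing to prove. Let then $q<\infty$, and write $g=|\bV f|$ and $g_i=|V_if_i|$. By \eqref{eq:H},
\begin{equation}\label{eq:HR}
\|R^{\frac1p-\frac1q}g\|_{L^p}\le\phi([\vec W_R]_{\vec p})\prod_{i=1}^m\|R^{\frac1{p_i}-\frac1{q_i}}g_i\|_{L^{p_i}}\qquad\text{whenever }[\vec W_R]_{\vec p}<\infty .
\end{equation}
We shall use nothing else about $g,g_1,\dots,g_m$. By homogeneity we may assume that $\|g_i\|_{L^{q_i}}\le1$.

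Let $g_0\ge0$ with $\|g_0\|_{L^q}=1$, to be chosen below, and let $h_0>0$ with $\|h_0\|_{L^1}=1$. Apply Proposition \ref{prop:R} to
\[
h=h_0+g_0^q+\sum_{i\ge1:\ q_i<\infty}g_i^{q_i}.
\]
Then $\|R\|_{L^1}\le2(m+2)$, $g_0\le R^{1/q}$, and $g_i\le R^{1/q_i}$ for all $i\ge1$, including those with $q_i=\infty$. The $i$-th norm on the right of \eqref{eq:HR} is therefore at most $\|R\|_{L^1}^{1/p_i}$, and
\begin{equation}\label{eq:almost}
\|R^{\frac1p-\frac1q}g\|_{L^p}\lesssim\phi\big(C[\vec V]_{\vec q}^\Gamma\big).
\end{equation}

Take $0\le\tilde g\le g$ with $0<\|\tilde g\|_{L^q}<\infty$, and choose $g_0=\tilde g/\|\tilde g\|_{L^q}$. If $p\ge q$, H\"older's inequality gives
\[
\|\tilde g\|_{L^q}\le\|R\|_{L^1}^{\frac1q-\frac1p}\|R^{\frac1p-\frac1q}g\|_{L^p}.
\]
If $p<q$, then $R^{\frac1p-\frac1q}g\ge\|\tilde g\|_{L^q}\,g_0^{q/p}$, so $\|\tilde g\|_{L^q}\le\|R^{\frac1p-\frac1q}g\|_{L^p}$. In both cases \eqref{eq:C} follows from \eqref{eq:almost} on taking the supremum over $\tilde g$.

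Under the weak-type hypothesis, \eqref{eq:almost} holds with $L^{p,\infty}$ in place of $L^p$. Given $\lambda>0$ and $E\subset\{g>\lambda\}$ with $0<|E|<\infty$, choose $g_0=|E|^{-1/q}\chi_E$. Then $R\ge1/|E|$ on $E$. By Chebyshev's inequality, $R\le4(m+2)/|E|$ on at least half of $E$. On that half we have $R^{\frac1p-\frac1q}g\gtrsim\lambda|E|^{\frac1q-\frac1p}$. Hence $\lambda|E|^{1/q}\lesssim\|R^{\frac1p-\frac1q}g\|_{L^{p,\infty}}$, which gives the weak-type conclusion.

\subsection{Step 3: Vector-valued inequalities}
By what we have proved, \eqref{eq:H} holds with $\vec t$ in place of $\vec p$ and with $\psi(\lambda)=C\phi(C\lambda^{\Gamma(\vec p,\vec t)})$ in place of $\phi$. Apply this to each tuple $(f^k,f_1^k,\dots,f_m^k)$, take the $\ell^t$ norm in $k$, and use H\"older's inequality. We obtain \eqref{eq:HR}, with $\vec t$ and $\psi$ in place of $\vec p$ and $\phi$, for the functions
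\[
g=\big\|(|\bV f^k|)_k\big\|_{\ell^t},\qquad g_i=\big\|(|V_if^k_i|)_k\big\|_{\ell^{t_i}} .
\]
Step 2, applied to the pair $\vec t\to\vec q$, now gives \eqref{eq:vv}. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

The weights are powers of the distance to a Cantor set. To obtain the term $\gamma_0+\gamma_j-1$ we use very eccentric $2\times2$ matrices whose axes move slightly from one generation to the next, an idea taken from \cite{DPTV}. We allow weights $V$ that are merely invertible, since replacing $V$ by $(V^*V)^{1/2}$ changes none of the quantities involved. All constants in this section are independent of $\lambda$.

\subsection{Step 1: The weights}
Let $\mathcal I_0=\{[0,1)\}$, and let $\mathcal I_{k+1}$ consist of the second and fourth fifths, $I_-$ and $I_+$, of the intervals $I\in\mathcal I_k$. Let $\Omega_k$ be the union of $\mathcal I_k$. For $x\in\re$, let $\ell(x)$ be the largest $k$ with $x\in\Omega_k$, and $\ell(x)=0$ if $x\notin\Omega_0$. It is finite a.e. Put $b=5/2$ and $D=b^\ell$. Then
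\begin{equation}\label{eq:level}
|I\cap\{\ell=k+l\}|=\tfrac35\,b^{-l}|I|,\qquad I\in\mathcal I_k,\quad l\ge0 .
\end{equation}
If $J$ is any bounded interval and $k=\min_J\ell$, then
\begin{equation}\label{eq:J}
|J\cap\{\ell=k+l\}|\le25\,b^{-l}|J|,\qquad l\ge0 .
\end{equation}
This is clear if $J$ misses $\Omega_{k+2}$. Otherwise $|J|\ge5^{-k-2}$, because $J$ also contains a point outside $\Omega_{k+1}$. As $J\cap\Omega_k$ lies in a single interval of $\mathcal I_k$, \eqref{eq:J} follows from \eqref{eq:level}. From now on we regard functions on $\re$ as functions of the first coordinate in $\re^n$.

We choose a set of indices $\mathcal J$. In case (i), let $\mathcal J=\{i\}$ with $\alpha_i=0<\beta_i$. In case (ii) we have $\Gamma>1$, by \eqref{eq:sum}. If $\Gamma=\gamma_i$ for some $i$, let $\mathcal J=\{i\}$. If not, then $\Gamma=\gamma_0+\gamma_j-1$ with $d_j\ge2$ and $\gamma_0,\gamma_j>1$, and we let $\mathcal J=\{0,j\}$. In all cases $j$ denotes the non-zero element of $\mathcal J$, and $j=1$ if $\mathcal J=\{0\}$.

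Given $\lambda\ge2$, set $L_i=1$ for $i\notin\mathcal J$. For $i\in\mathcal J$, set $L_i=\lceil\lambda\rceil$ in case (i) and $L_i=\lceil\lambda^{1/\alpha_i}\rceil$ in case (ii). Let $\kappa_i=\alpha_i(1-1/L_i)$. We take $V_i$ to be the identity for $i\ne j$, and define $V_j$ as follows.

\smallskip
\noindent\textbf{Case 1:} $\mathcal J$ has one element. Put
\[
v=v_0=D^{\kappa_0-\kappa_j},\qquad u=e=e_1,\qquad\varepsilon_k=\Lambda=1,
\]
and let $V_j$ be $v$ times the identity.

\smallskip
\noindent\textbf{Case 2:} $\mathcal J=\{0,j\}$. Put $v=D^{-\kappa_j}$, $v_0=D^{\kappa_0}$, $\Lambda=\lambda$, $e=e_2$, and
\[
\varepsilon_k=\lambda^{-1}b^{-k(\kappa_0+\kappa_j)},\qquad z=\sum_{k\ge0}\varepsilon_k\sum_{I\in\mathcal I_k}\chi_{I_+},\qquad u(x)=e_1+z(x)e_2 .
\]
Define $V_j$ by $V_ju=ve_1$, $V_je_2=v_0e_2$ and $V_je_l=e_l$ for $l\ge3$.

\smallskip
In both cases
\begin{equation}\label{eq:vs}
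|V_ju|=v,\qquad|V_je|=v_0,\qquad v/v_0=\Lambda\varepsilon_k\ \text{ on }\{\ell=k\}.
\end{equation}
In case (i), $\kappa_0=\kappa_j=0$, so every $V_i$ is the identity.

We claim that $[\vec V]_{\vec q}\lesssim\lambda$ in case (ii). It is enough to consider an interval $J\subset\re$. Let $k=\min_J\ell$ and $\widetilde D=b^{-k}D$, so that $\widetilde D\ge1$ on $J$. By \eqref{eq:J}, for $i\in\mathcal J$,
\begin{equation}\label{eq:Dt}
\av{\widetilde D^{\kappa_i}}_{1/\alpha_i,J}\le\Big(25\sum_{l\ge0}b^{-l/L_i}\Big)^{\alpha_i}\lesssim L_i^{\alpha_i}\lesssim\lambda .
\end{equation}
In Case 1, for $x,y\in J$, the kernel $K_j(x,y)=v(x)/v(y)$ is at most $\widetilde D(y)^{\kappa_j}$ or $\widetilde D(x)^{\kappa_0}$, according to whether $\mathcal J=\{j\}$ or $\mathcal J=\{0\}$. The claim follows. In Case 2, the terms of $z$ with index less than $k$ are constant on $J$. Also $\kappa_0+\kappa_j\ge(\alpha_0+\alpha_j)/2>0$. Hence $|z(x)-z(y)|\lesssim\varepsilon_k$ on $J$, and
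\begin{align*}
K_j(x,y)&\le1+\frac{v(x)}{v(y)}+\frac{v_0(x)}{v_0(y)}+|z(x)-z(y)|\frac{v_0(x)}{v(y)}\\
&\lesssim\widetilde D(y)^{\kappa_j}+\widetilde D(x)^{\kappa_0}+\lambda^{-1}\widetilde D(x)^{\kappa_0}\widetilde D(y)^{\kappa_j}.
\end{align*}
By \eqref{eq:Dt} each of the three terms contributes at most $C\lambda$, and the claim is proved.

\subsection{Step 2: The functions}
Let $N=\max_iL_i$ and
\[
c_0=D^{1/q}/v_0,\qquad c_j=D^{1/q_j}/v,\qquad c_i=D^{1/q_i}\quad(i\ne0,j).
\]
On $[0,1)^n\cap\{\ell\le3N\}$ let $f_j=c_ju$, and $f_i=c_ie_1$ for $i\ne j$. Let $\mathbf e$ be the elementary tensor with $e$ in the $j$-th place and $e_1$ in the others. On $[0,1)^n\cap\{N\le\ell\le2N\}$ let $f=c_0\mathbf e$. All these functions are zero elsewhere. By \eqref{eq:vs}, $|\bV f|=D^{1/q}$ and $|V_if_i|=D^{1/q_i}$ on the respective supports. So \eqref{eq:level} gives
\begin{equation}\label{eq:atq}
\|\bV f\|_{L^q}\approx N^{1/q}\approx\prod_{i=1}^m\|V_if_i\|_{L^{q_i}} .
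\end{equation}

\subsection{Step 3: The estimate at $\vec p$}
We show that, for \emph{every} $\vec W\in A_{\vec p,(\vec r,s)}$,
\begin{equation}\label{eq:atp}
\|\bW f\|_{L^p}\le C_0\,\Lambda\prod_{i=0}^mL_i^{-\beta_i}\;[\vec W]_{\vec p}\prod_{i=1}^m\|W_if_i\|_{L^{p_i}} .
\end{equation}

For $0\le k<2N$, let $\mathcal Q_k$ be the partition of $\Omega_k\times[0,1)^{n-1}$ into $5$-adic cubes of side $5^{-k}$. For $Q\in\mathcal Q_k$ and $0\le i\le m$ put
\[
E_{i,Q}=Q\cap\{k<\ell\le k+L_i\}.
\]
Write $c_i(k)$ for the value of $c_i$ on $\{\ell=k\}$, and let $r_0=s$. Then
\begin{equation}\label{eq:c}
\|c_i\|_{L^{r_i}(E_{i,Q})}\approx(L_i|Q|)^{1/r_i}c_i(k),\qquad0\le i\le m.
\end{equation}
Indeed, if $i\notin\mathcal J$, then $E_{i,Q}$ is a single level set and $c_i$ is a power of $D$ with bounded exponent. If $i\in\mathcal J$, then $c_i=D^{1/r_i}D^{\pm\alpha_i/L_i}$. The second factor varies by a bounded ratio over the levels $k,\dots,k+L_i$, and \eqref{eq:c} follows from \eqref{eq:level}.

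Fix $Q\in\mathcal Q_k$ and $x\in Q$. For $i\ne j$ we have $|W_i(x)e_1|\,\|c_i\|_{L^{r_i}(E_{i,Q})}=\|W_i(x)f_i\|_{L^{r_i}(E_{i,Q})}$. For $i=j$ we claim that
\begin{equation}\label{eq:diff}
\varepsilon_k|W_j(x)e|\,\|c_j\|_{L^{r_j}(E_{j,Q})}\lesssim\|W_j(x)f_j\|_{L^{r_j}(E_{j,Q})} .
\end{equation}
In Case 1 this is an identity. In Case 2, let $I\in\mathcal I_k$ be the first side of $Q$. The translation $y\mapsto y'$ that takes $I_-$ to $I_+$ maps one half of $E_{j,Q}$ onto the other half. It preserves $\ell$ and increases $z$ by $\varepsilon_k$. Thus $f_j(y')-f_j(y)=\varepsilon_kc_j(y)e_2$, and \eqref{eq:diff} follows from the quasi-triangle inequality.

By H\"older's inequality, for every $1\le i\le m$,
\[
\|W_i(x)f_i\|_{L^{r_i}(E_{i,Q})}\le|Q|^{\beta_i}\big\langle\|W_i(x)W_i(\cdot)^{-1}\|\big\rangle_{1/\beta_i,Q}\|W_if_i\|_{L^{p_i}(E_{i,Q})}.
\]
Multiply these estimates and take the $L^{1/\beta_0}(Q)$ norm in $x$. This gives
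\[
\varepsilon_k\|\bW\mathbf e\|_{L^{1/\beta_0}(Q)}\prod_{i=1}^m\|c_i\|_{L^{r_i}(E_{i,Q})}\lesssim|Q|^{\beta_0+\dots+\beta_m}[\vec W]_{\vec p}\prod_{i=1}^m\|W_if_i\|_{L^{p_i}(E_{i,Q})}.
\]
On the other hand, $\|\bW f\|_{L^p(E_{0,Q})}\le\|\bW\mathbf e\|_{L^{1/\beta_0}(Q)}\|c_0\|_{L^s(E_{0,Q})}$. Insert \eqref{eq:c}. The powers of $|Q|$ cancel by \eqref{eq:sum}, and $c_0(k)/\prod_{i\ge1}c_i(k)=\Lambda\varepsilon_k$ by \eqref{eq:vs}. We are left with
\[
\|\bW f\|_{L^p(E_{0,Q})}\lesssim\Lambda L_0^{1/s}\,[\vec W]_{\vec p}\prod_{i=1}^mL_i^{-1/r_i}\|W_if_i\|_{L^{p_i}(E_{i,Q})}.
\]
Now take the $\ell^p$ norm over all $Q\in\bigcup_{k<2N}\mathcal Q_k$ and use H\"older's inequality on the right. Every point at which $f\neq0$ lies in exactly $L_0$ of the sets $E_{0,Q}$. Every point lies in at most $L_i$ of the sets $E_{i,Q}$. Therefore
\[
L_0^{1/p}\|\bW f\|_{L^p}\lesssim\Lambda L_0^{1/s}\,[\vec W]_{\vec p}\prod_{i=1}^mL_i^{\frac1{p_i}-\frac1{r_i}}\|W_if_i\|_{L^{p_i}},
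\]
which is \eqref{eq:atp}.

To finish, let $\Theta_\lambda=(C_0\Lambda)^{-1}\prod_{i=0}^mL_i^{\beta_i}$, and let $\mathcal F$ consist of the tuples $(\Theta_\lambda f,f_1,\dots,f_m)$ for all $\lambda\ge2$. By \eqref{eq:atp}, $\mathcal F$ satisfies \eqref{eq:H} with $\phi(t)=t$. By \eqref{eq:atq},
\[
\|\bV\Theta_\lambda f\|_{L^q}\approx\Theta_\lambda\prod_{i=1}^m\|V_if_i\|_{L^{q_i}} .
\]
In case (i), $\Theta_\lambda\approx\lambda^{\beta_i}\to\infty$. In case (ii), $\Theta_\lambda\approx\lambda^{\gamma_i}$ if $\mathcal J=\{i\}$ and $\Theta_\lambda\approx\lambda^{\gamma_0+\gamma_j-1}$ if $\mathcal J=\{0,j\}$. That is, $\Theta_\lambda\approx\lambda^\Gamma$. \qed

\section{Proofs of the applications}\label{sec:proofapp}

\begin{proof}[Proof of Corollary \ref{cor:max}]
Here $\vec r=(1,\dots,1)$ and $s=\infty$. Take $\vec p=(\infty,\dots,\infty)$. Then $\beta=(0,1,\dots,1)$, $\vec p\to\vec q$, $\gamma_0=1$ and $\Gamma=\max_iq_i'$. Assume that $\|g_i\|_{L^{q_i}}\le1$. As in Step 2 of Section \ref{sec:main}, Proposition \ref{prop:R} gives $R$ with $\|R\|_{L^1}\lesssim1$, $g_i\le R^{1/q_i}$ and $[\vec W_R]_{\vec p}\lesssim[\vec V]_{\vec q}^\Gamma$. The last inequality says that, for each cube $Q$,
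\[
\prod_{i=1}^m\fint_QK_i(x,y)R(y)^{1/q_i}\,dy\lesssim[\vec V]_{\vec q}^\Gamma\,R(x)^{1/q}\qquad\text{for a.e. }x\in Q.
\]
Up to a constant, it is enough to use cubes with rational vertices in the definition of $\mathcal M_{\vec V}$. Hence $\mathcal M_{\vec V}(g_1,\dots,g_m)\lesssim[\vec V]_{\vec q}^\Gamma R^{1/q}$ a.e., and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sparse}]
Let $t=\min\{1,q\}$ and $\tau=(\frac1t,1,\dots,1)$. In Lemma \ref{lem:carleson} we then have $\delta=1/t$, $\gamma_0=\max\{1,q\}$ and $\gamma_i=q_i'$, which gives the stated value of $\Gamma$. Assume that $\|g_i\|_{L^{q_i}}\le1$. If $q\le1$, let $g_0=1$. If $q>1$, let $g_0\ge0$ be arbitrary with $\|g_0\|_{L^{q'}}\le1$. There is $R>0$ with $\|R\|_{L^1}\le m+2$ such that $g_i\le R^{\tau_i-\alpha_i}$ for $0\le i\le m$. Since $t\le1$,
\[
\int\big(g_0\,\mathcal A_{\mathcal S,\vec V}(g_1,\dots,g_m)\big)^t\le\sum_{Q\in\mathcal S}|Q|\,\Phi_Q^\tau\big((R^{\tau_i-\alpha_i})_i\big)^t\lesssim_\eta[\vec V]_{\vec q}^{\Gamma t}.
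\]
This is the desired estimate if $q\le1$, and it implies that estimate by duality if $q>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:X}]
We have $\tau_0-\beta_0=\frac1t-\frac1p\ge0$ and $\tau_i-\beta_i=\frac1{p_i}$ for $i\ge1$. So $\delta=1/t$ in Lemma \ref{lem:stop}. Write $g_i=|V_if_i|$ for $i\ge1$, and assume that $\|g_i\|_{X_i}\le1$ for $0\le i\le m$. Let $X_i$ be the power $\varrho_i$ of the Banach function space $Y_i$. Choose positive functions $h_i\ge|g_i|$ with $\|h_i\|_{X_i}\le2$, and positive $w_i\in Y_i'$.

Let $\mathcal K$ be the set of $(u_0,\dots,u_m)$ with $u_i\ge0$ and $\|h_ie^{u_i}\|_{X_i}\le3$. It is a bounded subset of $\bigoplus_iL^2(h_i^{1/\varrho_i}w_i\,dx)$, because $u_i^2\le2\varrho_i^2e^{u_i/\varrho_i}$. It is convex by the arithmetic-geometric mean inequality, and closed by the Fatou property. Let $\mathcal C_k$ be the set of $(u,u')\in\mathcal K\times\mathcal K$ for which $G_i=h_ie^{u_i}$ and $R'=(\prod_ih_ie^{u_i'})^t$ satisfy
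\[
\Phi_Q^\beta\big((G_i(R')^{\beta_i-\tau_i})_i\big)\le C_1N\qquad\text{for all cubes }Q\subset[-k,k]^n .
\]
These sets are closed and convex by (P2).

Given $u\in\mathcal K$, \eqref{eq:X} allows us to apply Lemma \ref{lem:stop}, with $3^{m+1}N$ in place of $N$. Let $H$ be the resulting function. Since $\|H^{1/t}\|_{L^t}\le1$, for any $\epsilon>0$ there are $H_i\ge0$ with $\|H_i\|_{X_i}\le\epsilon$ and $\prod_iH_i\ge\frac12\epsilon^{m+1}H^{1/t}$. Define $u'$ by $h_ie^{u_i'}=\max\{h_i,H_i\}$. If $\epsilon$ is small enough in terms of the $\varrho_i$, then $u'\in\mathcal K$. Also $R'\gtrsim H$. Thus $(u,u')\in\mathcal C_k$ for a suitable constant $C_1$.

Lemma \ref{lem:fix} now gives functions $G_i\ge|g_i|$ such that $R=(\prod_iG_i)^t$ satisfies $\|R\|_{L^1}\lesssim1$, and the functions $\rho_i=G_iR^{\beta_i-\tau_i}$ satisfy $\sup_Q\Phi_Q^\beta(\rho_0,\dots,\rho_m)\le C_1N$. Since $\rho_0\cdots\rho_m=1$, (P3) shows that the weights $W_i=V_i/\rho_i$ have $[\vec W]_{\vec p}\le C_1N$. Moreover $\bW=\rho_0\bV$, so
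\[
|W_if_i|\le R^{1/p_i}\qquad\text{and}\qquad|g_0\bV f|\le R^{\frac1t-\frac1p}|\bW f| .
\]
H\"older's inequality and \eqref{eq:H} give $\|g_0\bV f\|_{L^t}\lesssim\|\bW f\|_{L^p}\lesssim\phi(C_1N)$.
\end{proof}

\end{document}
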